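\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\Lotimes}{\overset{L}{\otimes}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\MCM}{\operatorname{MCM}}
\newcommand{\sMCM}{\underline{\MCM}}
\newcommand{\Ascr}{\mathcal{A}}
\newcommand{\Iscr}{\mathcal{I}}
\newcommand{\Qscr}{\mathcal{Q}}
\newcommand{\Tscr}{\mathcal{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theorems}{Theorem}[subsection]
\newtheorem{lemmas}[theorems]{Lemma}
\newtheorem{propositions}[theorems]{Proposition}
\theoremstyle{definition}
\newtheorem{examples}[theorems]{Example}
\theoremstyle{remark}
\newtheorem{remarks}[theorems]{Remark}

\title[Stable categories via tails]{Stable categories of maximal
Cohen-Macaulay modules via tails of complexes}
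\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the DG-description, due to de Thanhoffer de
V\"olcsey and Van den Bergh, of certain stable categories of maximal
Cohen-Macaulay modules. The two categories to be compared turn out to be the
same subcategory of the category of right bounded complexes modulo bounded
ones.
\end{abstract}

\maketitle

\section{Introduction}
We work over a field $k$. Consider a commutative complete local noetherian
Gorenstein $k$-algebra $(R,m)$ with residue field $k$ and an isolated
singularity. Its maximal Cohen-Macaulay modules have a triangulated stable
category $\sMCM(R)$.

Fix a maximal Cohen-Macaulay module $N$ whose indecomposable summands are
non-free and pairwise non-isomorphic, and suppose that
$\Lambda=\End_R(R\oplus N)$ has finite global dimension. We write $e_0\in
\Lambda$ for the projection onto $R$ and $(S_i)_i$ for the simple
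$\Lambda$-modules, numbered so that $e_0S_0\neq 0$. Set
$l=\Lambda/\rad\Lambda$ and $l^0=l/le_0$.

The purpose of this note is to give a short proof of the following result
\cite[Theorems 1.1 and 5.1.1]{TV}.

\begin{theorem}[de Thanhoffer de V\"olcsey, Van den Bergh]
\label{main}
Suppose that $(T_lV,d)\to\Lambda$ is a finite minimal model (see
\S\ref{prelim}), and let $\Gamma$ be the quotient of $T_lV$ by the closed ideal
generated by $e_0$. The $S_i$ with $i\neq0$ are perfect $\Gamma$-modules, and
there is an exact equivalence
\[
\sMCM(R)\cong\Perf(\Gamma)/\langle (S_i)_{i\neq0}\rangle .
\]
Moreover
\begin{enumerate}
\item $\dim_k H^p(\Gamma)<\infty$ for all $p$;
\item $\Gamma^p=0$ for $p>0$;
\item $H^0(\Gamma)=\Lambda/\Lambda e_0\Lambda$;
\item the graded algebra underlying $\Gamma$ is $T_{l^0}V^0$, where
$V^0=(1-e_0)V(1-e_0)$.
\end{enumerate}
The same holds in the graded case (see \S\ref{notation}).
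\end{theorem}

Both sides of the equivalence are obtained by forgetting a bounded part of a
right bounded complex. On the left one forgets finitely many \emph{terms} of a
free resolution, and on the right one forgets finitely many \emph{cohomology
groups}. Over $\Lambda$ these operations agree, because the global dimension is
finite. We therefore compare the two sides inside the category of ``tails''
\[
\Qscr=D^-_f(\Lambda)/\Perf(\Lambda)=D^-_f(\Lambda)/D^b_f(\Lambda).
\]
The proof consists of three observations (see Theorem \ref{tails}).
\begin{itemize}
\item Naive truncation shows that $\sMCM(R)$ embeds in $\Qscr$.
\item Canonical truncation shows that
$\Perf(\Gamma)/\langle (S_i)_{i\neq0}\rangle$ embeds in $\Qscr$.
\item The images agree because of the distinguished triangle
\begin{equation}
\label{introtriangle}
\Lambda e_0\Lotimes_R e_0X\longrightarrow X\longrightarrow
\Gamma\Lotimes_{T_lV}X\longrightarrow
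\end{equation}
whose middle term vanishes in $\Qscr$ if $X$ is bounded.
\end{itemize}
The triangle comes from a single computation with the two-term resolution of
$l^0$ over $T_lV$ (Lemma \ref{unit}). Its long exact cohomology sequence also
gives (1) and (3).

\section{Acknowledgement}
Theorem \ref{main} and its application in \S\ref{application} belong to
\cite{TV}. The proof given there goes through the quotient
$D^b_f(\Lambda)/\langle\Lambda e_0\rangle$. It identifies this quotient with
$\Perf(\Gamma)$ by appealing to the proof of \cite[Lemma 7.2]{Keller11}, shows
separately that $D^b_f(R)$ is a quotient of $D^b_f(\Lambda)$, and obtains (1)
and (3) by a calculation with fractions.

Kalck and Yang \cite{KY1,KY2} found a second and more general proof. They
attach a DG-algebra and a recollement to the idempotent, pass to compact
objects by Neeman's localization theorem \cite{Neeman}, and then divide out the
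$S_i$. A further argument shows that their DG-algebra is computed by deleting a
vertex \cite[Theorem 1.3]{KY2}. Booth \cite{Booth}, \cite[\S8]{BoothLectures}
carries this out with the derived quotient of Braun, Chuang and Lazarev
\cite{BCL}. For the derived quotient, the triangle \eqref{introtriangle} and
the resulting description of the cohomology are known; see
\cite[Proposition 2.10]{KY1} and \cite[\S3]{Booth}.

Quotients such as $\Qscr$, and the use of truncations to compute in them, are
also known; see \cite{ZZ} and \cite[\S2]{CW}. The idea goes back to Vogel's
version of Tate cohomology. Efimov \cite{Efimov} relates singularity categories
to modules taken modulo perfect ones in a different setting. Lemma
\ref{verdier} below is a standard criterion of Verdier \cite{Verdier}.

We have not found in the literature the comparison of the two sides of Theorem
\ref{main} inside $\Qscr$, nor the direct derivation of \eqref{introtriangle}
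for the explicit algebra $\Gamma$. With these, neither of the two intermediate
quotients of $D^b_f(\Lambda)$ has to be identified. We need no localization
theorem and no auxiliary DG-algebra, and the argument is the same for completed
and uncompleted tensor algebras.

\section{Notation and conventions}
\label{notation}
Modules are left modules and differentials have degree $+1$. For a noetherian
ring $B$, the subcategories $D^b_f(B)\subset D^-_f(B)\subset D(B)$ consist of
the complexes with finitely generated cohomology groups whose cohomology is
bounded, respectively right bounded. Canonical truncations are denoted by
$\tau$ and naive ones by $\sigma$. Angle brackets denote the thick subcategory
generated by a set of objects, and $\Perf(B)=\langle B\rangle$ for any
DG-algebra $B$.

As in \cite{TV}, $\Lambda$ is an $l$-algebra. That is, $l$ is realized as a
subalgebra containing $e_0$, with $\Lambda=l\oplus\rad\Lambda$. We abbreviate
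\[
e=e_0,\qquad f=1-e_0 .
\]
Thus $e\Lambda e=R$, the idempotent $e$ is central in $l$, and $l^0=lf$. As a
$\Lambda$-module $l^0=\bigoplus_{i\neq0}S_i$, so that
$\langle l^0\rangle=\langle(S_i)_{i\neq0}\rangle$.

We treat the two cases of \cite{TV} together. In the \emph{complete case} $R$
is as in the introduction, and $T_lV=\prod_{p\ge0}V^{\otimes_lp}$, the product
being taken in each cohomological degree. In the \emph{graded case} $R$ is
$\mathbb N$-graded with $R_0=k$ instead of being complete, and
$T_lV=\bigoplus_{p\ge0}V^{\otimes_lp}$ has the discrete topology. Algebras and
modules then carry an additional (Adams) grading which morphisms preserve. In
that case thick subcategories are understood to be closed under Adams shifts,
and simple modules are listed up to such shifts.

\section{Preliminaries}
\label{prelim}
A \emph{finite minimal model} of $\Lambda$ is a quasi-isomorphism of
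DG-$l$-algebras
\[
A=(T_lV,d)\longrightarrow\Lambda ,
\]
where $V$ is a finite dimensional graded $l$-bimodule in degrees $\le0$, and
$d$ is continuous and maps $V$ into the ideal generated by $V\otimes_lV$. We
fix one, and we identify $D(\Lambda)$ with $D(A)$ by restriction of scalars.

Let $A_+$ be the kernel of the augmentation $A\to l$. The augmentation induces
a retraction of $H^0(A)=\Lambda$ onto $l$. Its kernel contains $\rad\Lambda$
and hence equals it. So the $A$-module $Af/A_+f$ is the $\Lambda$-module $l^0$.
Since $V$ is a finitely generated projective $l$-module, $-\otimes_lV$ commutes
with products. In both cases multiplication therefore identifies
\begin{equation}
\label{free}
A\otimes_lV=A_+ .
\end{equation}

\begin{lemma}
\label{shape}
As a graded algebra $\Gamma=T_{l^0}V^0$. In particular $\Gamma$ lives in
degrees $\le0$, and $\Gamma\otimes_{l^0}V^0$ is its augmentation ideal
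$\Gamma_+$.
\end{lemma}
\begin{proof}
Insert $1=e+f$ at the two ends of $V^{\otimes_lp}$ and between any two factors.
The summand involving only $f$ is $(V^0)^{\otimes_{l^0}p}$. The other summands
make up the length $p$ part of the ideal generated by $e$. Now take the
product, respectively the sum, over $p$. The last assertion is \eqref{free} for
$V^0$.
\end{proof}

\begin{lemma}
\label{finite}
A finitely generated $\Lambda$-module killed by $e$ is finite dimensional, with
composition factors among the $(S_i)_{i\neq0}$.
\end{lemma}
\begin{proof}
For a prime $\mathfrak p\neq m$ the ring $R_{\mathfrak p}$ is regular, so
$(R\oplus N)_{\mathfrak p}$ is free. Its identity is then a sum of maps
factoring through $R_{\mathfrak p}$, whence
$(\Lambda/\Lambda e\Lambda)_{\mathfrak p}=0$. Thus the finitely generated
$R$-module $\Lambda/\Lambda e\Lambda$ is finite dimensional. The factor $S_0$
is excluded by $eS_0\neq0$.
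\end{proof}

\begin{lemma}[Verdier]
\label{verdier}
Let $G:\Ascr\to\Tscr$ be a fully faithful exact functor, and let
$\Ascr_0\subset\Ascr$ and $\Tscr_0\subset\Tscr$ be thick subcategories with
$G\Ascr_0\subset\Tscr_0$. Suppose that one of the following holds for all
$X\in\Ascr$ and $P\in\Tscr_0$:
\begin{itemize}
\item[(a)] every map $P\to GX$ factors through an object of $G\Ascr_0$;
\item[(b)] every map $GX\to P$ factors through an object of $G\Ascr_0$.
\end{itemize}
Then the induced functor $\Ascr/\Ascr_0\to\Tscr/\Tscr_0$ is fully faithful.
\end{lemma}
\begin{proof}
By duality we may assume (a), and we regard $G$ as an inclusion. A morphism
$W\to X$ in $\Tscr/\Tscr_0$ between objects of $\Ascr$ has the form $s^{-1}g$,
where $s$ lies in a triangle $P\to X\xrightarrow{s}X'\to$ with $P\in\Tscr_0$.
Factor $P\to X$ through some $X_0\in\Ascr_0$, and let $t:X\to X''$ be the cone
of $X_0\to X$ in $\Ascr$. As $t$ kills $P$ we have $t=us$ for some $u$. So
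$s^{-1}g=t^{-1}(ug)$ comes from $\Ascr/\Ascr_0$, and the functor is full. A map
in $\Ascr$ which vanishes in $\Tscr/\Tscr_0$ factors through $\Tscr_0$, hence
through $\Ascr_0$ by (a). So the functor is faithful.
\end{proof}

Besides the basic formalism of derived categories of DG-algebras
\cite{Keller94}, we use two classical facts. The first is Buchweitz's theorem
\cite[Theorem 4.4.1]{Buchweitz} that the natural functor
\begin{equation}
\label{buchweitz}
\sMCM(R)\longrightarrow D^b_f(R)/\Perf(R)
\end{equation}
is an exact equivalence for Gorenstein $R$. The second is that idempotents
split in $\sMCM(R)$. Indeed, $R$ is complete or graded, so every object is a
finite sum of objects with local endomorphism rings, and idempotents split in
any additive category with this property \cite[Corollary 4.4]{Krause}.

\section{Stable categories of Cohen-Macaulay modules}
\subsection{General results}
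Consider the functors
\[
L=\Lambda e\Lotimes_R-:D(R)\to D(\Lambda),\qquad
F=\Gamma\Lotimes_A-:D(\Lambda)\to D(\Gamma).
\]
The right adjoint of $L$ is $X\mapsto eX$. The unit $U\to eLU$ is invertible
because $e\Lambda e=R$, so $L$ is fully faithful. Both $L$ and its adjoint
preserve $D^-_f$.

The right adjoint of $F$ is restriction of scalars, denoted by $\rho$, and we
write $\eta_X:X\to\rho FX$ for the unit. We have $F\Lambda=\Gamma$, and
$e\rho Z=0$ for all $Z$. Since $\rho$ does not change cohomology, its left
adjoint $F$ preserves $D^{\le n}$ for all $n$.

Finally, recall that $D^b_f(\Lambda)=\Perf(\Lambda)$ and
$\Qscr=D^-_f(\Lambda)/\Perf(\Lambda)$.

\begin{theorems}
\label{tails}
The functors $L$ and $\rho$ induce fully faithful exact functors
\[
D^b_f(R)/\Perf(R)\xrightarrow{\ \bar L\ }\Qscr
\xleftarrow{\ \bar\rho\ }\Perf(\Gamma)/\langle l^0\rangle
\]
with the same essential image. For $X\in D^b_f(\Lambda)$ we have
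$\bar L(eX)[1]\cong\bar\rho(FX)$.
\end{theorems}

\begin{remarks}
Together with \eqref{buchweitz} this gives the equivalence in Theorem
\ref{main}. If we normalize it as $\bar\rho^{-1}\circ[1]\circ\bar L$, then it
sends $eX$ to $\Gamma\Lotimes_AX$, and in particular $e\Lambda$ to $\Gamma$.
The remaining assertions of Theorem \ref{main} are contained in Lemma
\ref{shape}, Lemma \ref{unit}(1) and Proposition \ref{triangle}(2).
\end{remarks}

\begin{proof}[Proof of Theorem \ref{tails}]
We use Lemma \ref{unit} and Proposition \ref{triangle}, which are proved
independently below.

\emph{The functor $\bar L$.} Clearly $L$ maps $\Perf(R)$ into $\Perf(\Lambda)$.
Represent $U\in D^b_f(R)$ by a right bounded complex of finitely generated free
modules, and $P\in\Perf(\Lambda)$ by a bounded complex of projectives in
degrees $\ge-n$. A morphism $P\to LU=\Lambda e\otimes_RU$ is given by a map of
complexes. This map lands in the subcomplex $L(\sigma_{\ge-n}U)$, and
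$\sigma_{\ge-n}U$ is perfect. By Lemma \ref{verdier}(a), $\bar L$ is fully
faithful.

\emph{The functor $\bar\rho$.} By Proposition \ref{triangle}(3), $\rho$ embeds
$\Perf(\Gamma)$ in $D^-_f(\Lambda)$. It maps $\langle l^0\rangle$ into
$D^b_f(\Lambda)=\Perf(\Lambda)$. For $Z\in\Perf(\Gamma)$ and
$P\in\Perf(\Lambda)$, a morphism $\rho Z\to P$ factors through
$Y=\tau_{\ge-n}\rho Z$ for $n\gg0$. The complex $Y$ is bounded and $eY=0$, so
$Y\in\langle l^0\rangle$ by Lemma \ref{finite}. Lemma \ref{unit} now gives
$Y\cong\rho FY$ with $FY\in\langle l^0\rangle\subset\Perf(\Gamma)$. By Lemma
\ref{verdier}(b), $\bar\rho$ is fully faithful.

\emph{The images.} Let $X\in D^b_f(\Lambda)=\Perf(\Lambda)$. Then $FX$ is
perfect and $X$ vanishes in $\Qscr$. Hence Proposition \ref{triangle}(1) yields
\begin{equation}
\label{compare}
\bar L(eX)[1]\cong\bar\rho(FX).
\end{equation}
Every bounded complex $U$ of finitely generated $R$-modules has the form $eX$:
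take for $X$ the underived tensor product $\Lambda e\otimes_RU$. So the
essential image $\Iscr$ of $\bar L$ is contained in that of $\bar\rho$.

Conversely, $\Iscr$ is a full triangulated subcategory of $\Qscr$. It is thick,
since it is equivalent to $\sMCM(R)$, where idempotents split. By
\eqref{compare} with $X=\Lambda$ it contains $\bar\rho\Gamma$. It therefore
contains $\bar\rho Z$ for every $Z\in\Perf(\Gamma)$.
\end{proof}

\begin{lemmas}
\label{unit}
\leavevmode
\begin{enumerate}
\item We have $Fl^0\cong l^0$. In particular the $(S_i)_{i\neq0}$ are perfect
over $\Gamma$.
\item If $Y\in D^-_f(\Lambda)$ and $eY=0$, then $\eta_Y$ is an isomorphism.
\end{enumerate}
\end{lemmas}
\begin{proof}
By \eqref{free} there is an exact sequence of DG-$A$-modules
\begin{equation}
\label{resolution}
0\to A\otimes_lVf\to Af\to l^0\to0 .
\end{equation}
Since $A$ lives in degrees $\le0$, we have
$dV^{-p}\subset A\otimes_lV^{>-p}$. Thus the $A\otimes_lV^{\ge-p}f$ form a
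finite filtration of the first term by DG-submodules, whose subquotients are
summands of finite sums of shifts of $A$. So the first two terms of
\eqref{resolution} are homotopically projective, and we may use them to compute
$Fl^0$.

Because $\Gamma e=0$ we have $\Gamma\otimes_lVf=\Gamma\otimes_{l^0}V^0$, and
this is $\Gamma_+$ by Lemma \ref{shape}. Hence $\Gamma\otimes_A-$ turns
\eqref{resolution} into the sequence
\[
0\to\Gamma_+\to\Gamma\to l^0\to0,
\]
which is again exact. The natural map $Fl^0\to\Gamma\otimes_Al^0=l^0$ is
therefore an isomorphism. This proves (1), since $l^0\in\Perf(\Lambda)$.

The composite of $\eta_{l^0}$ with this isomorphism is the identity, so
$\eta_{l^0}$ is invertible. Then $\eta$ is invertible on $\langle l^0\rangle$,
and by Lemma \ref{finite} this proves (2) for bounded $Y$. For general $Y$,
both $\tau_{<-n}Y$ and $\rho F\tau_{<-n}Y$ lie in $D^{<-n}$. So in degrees
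$\ge-n$ the map $\eta_Y$ agrees on cohomology with the isomorphism
$\eta_{\tau_{\ge-n}Y}$. As $n$ is arbitrary, $\eta_Y$ is an isomorphism.
\end{proof}

\begin{propositions}
\label{triangle}
\leavevmode
\begin{enumerate}
\item For $X\in D^-_f(\Lambda)$ the counit and the unit form a distinguished
triangle
\[
L(eX)\to X\xrightarrow{\eta_X}\rho FX\to .
\]
\item Each $H^p(\Gamma)$ is finite dimensional, and
$H^0(\Gamma)=\Lambda/\Lambda e\Lambda$ as algebras.
\item The functor $\rho$ maps $\Perf(\Gamma)$ fully faithfully into
$D^-_f(\Lambda)$.
\end{enumerate}
\end{propositions}
\begin{proof}
(1) Complete the counit to a triangle $L(eX)\to X\xrightarrow{u}Y\to$. Then
$Y\in D^-_f(\Lambda)$ and $eY=0$, so $\eta_Y$ is invertible by Lemma
\ref{unit}. The functor $FL$ is zero because its right adjoint
$Z\mapsto e\rho Z$ is zero, so $Fu$ is invertible too. The identity
$\rho F(u)\circ\eta_X=\eta_Y\circ u$ now identifies $u$ with $\eta_X$.

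(2) Take $X=\Lambda$ in (1). We get $\rho\Gamma\in D^-_f(\Lambda)$. Thus
$H^p(\Gamma)$ is a finitely generated $\Lambda$-module killed by $e$, and Lemma
\ref{finite} applies. The long exact cohomology sequence ends in
\[
\Lambda e\otimes_Re\Lambda\to\Lambda\to H^0(\Gamma)\to0 .
\]
Here the first map is multiplication and the second is the algebra map induced
by $A\to\Gamma$.

(3) Let $Z\in\Perf(\Gamma)$. From $\rho\Gamma\in D^-_f(\Lambda)$ we get
$\rho Z\in D^-_f(\Lambda)$, so $\eta_{\rho Z}$ is invertible by Lemma
\ref{unit}. The counit $\epsilon:F\rho Z\to Z$ satisfies
$\rho(\epsilon)\circ\eta_{\rho Z}=1$, hence it is a quasi-isomorphism. It
follows that $\Hom(Z,Z')\cong\Hom(F\rho Z,Z')\cong\Hom(\rho Z,\rho Z')$ for all
$Z'$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{remarks}
In the complete case one might divide by $AeA$ rather than by its closure.
Apart from (4), Theorem \ref{main} remains true for $\Gamma'=A/AeA$, with the
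same proof. Lemma \ref{shape} was needed there only for the equality
$\Gamma\otimes_lVf=\Gamma_+$. The corresponding equality for $\Gamma'$ follows
from \eqref{free} and $AeAf=AeA_+f=AeA\otimes_lVf$.
\end{remarks}

\begin{examples}
Let $R=k[x]/(x^2)$ and $N=k$. Then $\Lambda$ is generated over
$l=ke_0\oplus ke_1$ by the projection $a:R\to k$ and the inclusion $b:k\to R$,
subject to $ab=0$. A finite minimal model is obtained by adding a loop $t$ of
degree $-1$ at the vertex $1$, with $dt=ab$. So $\Gamma=k[t]$ with zero
differential. The image of the stable module $k$ in $\Qscr$ is the complex
\[
Lk=(\cdots\xrightarrow{x}\Lambda e\xrightarrow{x}\Lambda e
\xrightarrow{x}\Lambda e).
\]
Like $k[t]$, it has cohomology $S_1$ in every negative degree. The triangle
$Lk\to\Lambda e_1\to k[t]\to$ identifies the two tails, up to a shift.
\end{examples}

\subsection{Application to generalized cluster categories}
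\label{application}
We recall how \cite[Proposition 5.2.1]{TV} follows. Let $Q$ be a finite quiver
and $w$ a potential whose terms have length at least three. The completed
Ginzburg algebra $\widehat\Gamma(Q,w)$ has generators $a$ and $a^*$ for each
arrow $a$, and a loop $c_i$ for each vertex $i$. Their degrees are $0$, $-1$
and $-2$, and
\[
da=0,\qquad da^*=\frac{\partial w}{\partial a},\qquad
dc_i=e_i\Bigl(\sum_a[a^*,a]\Bigr)e_i .
\]
When $H^0(\widehat\Gamma(Q,w))$ is finite dimensional, Amiot's generalized
cluster category $\mathcal C_{Q,w}$ is the quotient of
$\Perf(\widehat\Gamma(Q,w))$ by the thick subcategory generated by the simple
modules at the vertices \cite{Amiot}.

\begin{propositions}[\cite{TV}]
Suppose that $\widehat\Gamma(Q,w)$ is a finite minimal model of $\Lambda$. Form
$(Q^0,w^0)$ by discarding the vertex $0$, together with the arrows and the
terms of $w$ which meet it. Then $H^0(\widehat\Gamma(Q^0,w^0))$ is finite
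dimensional and $\sMCM(R)\cong\mathcal C_{Q^0,w^0}$.
\end{propositions}
\begin{proof}
Setting $e_0=0$ in the formulas above gives $\Gamma=\widehat\Gamma(Q^0,w^0)$.
Now apply Theorem \ref{main}.
\end{proof}

\end{document}
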